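\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[GLRT for hidden Markov sources]{The generalized likelihood ratio test is not optimal for hidden Markov sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1992 Zeitouni, Ziv and Merhav raised the question whether the Generalized Likelihood Ratio Test (GLRT) attains the optimal error exponent for finite-state (hidden Markov) sources. We show that it does not, and that no finite number of additional states repairs it. For two sources with $d$ states, subject to a positivity condition, there is a dichotomy. Either the log-likelihood ratio is a sliding block sum up to a bounded term, or the GLRT of every order $M\ge d$ is suboptimal at all nontrivial levels outside a finite set, indexed by the fractions with denominators less than $d$. This set cannot be reduced in general, and for almost every alternative there are no exceptional levels. We deduce that generalized likelihood decoding falls short of the random coding exponent of the Gilbert--Elliott channel at every rate below capacity.
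\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setting and the main results}
Let $S=(S_n)_{n\ge0}$ be a hidden sequence of states in $\{1,\dots,d\}$, and let $X=(X_n)_{n\ge1}$ be an observed sequence of letters from a finite alphabet $\A$, $|\A|\ge2$. The state $S_0$ has distribution $\nu$ and, given the past, $(X_n,S_n)=(c,j)$ with probability $A_c(S_{n-1},j)$. Here $A_c$, $c\in\A$, are nonnegative $d\times d$ matrices whose sum is stochastic. The law $P$ of $X$ is called a {\em source with $d$ states}. It gives a word $w=w_1\dots w_n$ the probability
$$
P(w)=\nu A_w\one,\qquad A_w:=A_{w_1}\cdots A_{w_n},
$$
where $\one$ is the column of ones. The set of all such laws is denoted by $\cP_d$.

We call a source {\em regular} if $\nu$ is stationary, no $A_c$ vanishes, and every row of every $A_c$ is either zero or strictly positive. This covers any chain with positive transition probabilities, observed through an arbitrary memoryless channel whose unused output letters have been discarded.

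A known regular source $P_0$ is to be tested against an unknown source $P_1$, given $X^n=X_1\dots X_n$. A test is a sequence $\Omega$ of sets $\Omega_n\subseteq\A^n$ on which $P_0$ is rejected. It has {\em level} $\lambda$ if
$$
\limsup_{n\to\infty}\frac1n\log P_0(\Omega_n)\le-\lambda,
$$
and its {\em exponent} at $P_1$ is $\liminf_n-\frac1n\log P_1(\Omega_n^c)$. Let $e^*(\lambda)$ be the supremum of the exponents of all tests of level $\lambda$. A test of level $\lambda$ is {\em optimal} at $P_1$ if its exponent equals $e^*(\lambda)$.

The usual way to deal with an unknown alternative is to fit it by maximum likelihood. Put
$$
\hat P_M(w):=\max_{P\in\cP_M}P(w),\qquad
T^M_n(w):=\frac1n\log\frac{\hat P_M(w)}{P_0(w)},\qquad w\in\A^n .
$$
A {\em GLRT of order $M$} is any test satisfying
$$
\{T_n^M>t_n\}\subseteq\Omega_n\subseteq\{T_n^M\ge t_n\}
$$
for some real thresholds $t_n$, which may even be tuned to $P_1$. The {\em standard} GLRT has $t_n\equiv\lambda$, and it is of level $\lambda$ (Lemma \ref{lem-level}).

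It is convenient to parametrize the levels as follows. For distinct regular $P_0$ and $P_1$, let
\begin{equation}\label{psi}
\psi(\alpha):=\lim_{n\to\infty}\frac1n\log\sum_{w\in\A^n}P_0(w)^{1-\alpha}P_1(w)^\alpha,
\qquad \lambda(\alpha):=\alpha\psi'(\alpha)-\psi(\alpha).
\end{equation}
As recalled in Section \ref{sec-prelim}, $\alpha\mapsto\lambda(\alpha)$ is an increasing bijection of $(0,1)$ onto $(0,D)$, where $D=D(P_1\|P_0)$ is the relative entropy rate. These are the nontrivial levels, since $e^*(\lambda)=0$ for $\lambda\ge D$.

The likelihood ratio $L(w):=P_1(w)/P_0(w)$ is said to have {\em range $k$} if, for some $f:\A^{k+1}\to\Real$,
\begin{equation}\label{range}
\sup_{n>k}\max_{w\in\A^n}\Big|\log L(w)-\sum_{i=1}^{n-k}f(w_i\dots w_{i+k})\Big|<\infty .
\end{equation}
It has {\em finite range} if this holds for some $k\ge0$. Finally, let
$$
\cF_d:=\{p/q:\ p,q\in\mathbb N,\ 0<p<q\le d-1\}.
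$$

\begin{thm}\label{thm}
Let $P_0$ and $P_1$ be distinct regular sources with $d$ states.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{t-1} If $L$ has range $k$, then the standard GLRT of any order $M\ge d|\A|^k$ is optimal at $P_1$ for every level $\lambda\in(0,D)$.
\item\label{t-2} If $L$ does not have finite range, then for every $\alpha\in(0,1)\setminus\cF_d$ and every $M\ge d$, no GLRT of order $M$ and level $\lambda(\alpha)$ is optimal at $P_1$.
\end{enumerate}
\end{thm}

The second case is the typical one, and typically it has no exceptions. Let $\varTheta_d$ be the set of arrays $(A_c)_{c\in\A}$ of strictly positive $d\times d$ matrices with stochastic sum. It is an open convex subset of an affine space, and each of its points defines a regular source.

\begin{thm}\label{thm-gen}
Let $P_0$ be any regular source with $d\ge2$ states. Then the following holds for all sources $P_1$ with parameters outside a meagre Lebesgue null subset of $\varTheta_d$. We have $D>0$ and, for every $\lambda\in(0,D)$ and every $M\ge d$, no GLRT of order $M$ and level $\lambda$ is optimal at $P_1$.
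\end{thm}

\begin{rem}\label{rem-markov}
If $P_0$ is a Markov chain of finite order, in particular if it is memoryless, then $L$ has finite range exactly when $P_1$ is also a Markov chain of finite order. This follows from Theorem \ref{thm-gibbs} below. For $d=2$ the set $\cF_d$ is empty. For larger $d$ each of its elements is a true exception for some pair of sources, see Section \ref{sec-sharp}.
\end{rem}

\begin{rem}
The negative statements use only two properties of the maximized likelihood. It is at most $\hat P_M$, and it dominates, up to a constant factor, each source whose matrices lie on the segment between those of $P_0$ and $P_1$. So they remain true if the maximization is restricted to stationary or to regular sources. For strictly positive matrices one may also fix the initial state.
\end{rem}

\subsection{Markov versus hidden Markov sources}
Hoeffding \cite{H} proved that the GLRT over all memoryless sources on a finite alphabet is optimal simultaneously at all alternatives. The corresponding result for Markov chains is due to Natarajan \cite{N}. For finite-state sources, universal tests were built from data compression algorithms, starting with Ziv \cite{Z}; see also \cite{M} and the survey \cite{EM}. Those tests do not maximize the likelihood over the model.

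Zeitouni, Ziv and Merhav \cite{ZZM} studied when the GLRT itself is optimal. They gave a general criterion, a sufficient condition in terms of geometric mixtures of the hypotheses, and an example of a family for which the GLRT fails. The class of finite-state sources was left there as the subject of a conjecture, and we know of no later resolution. Theorems \ref{thm} and \ref{thm-gen} show that the GLRT is not optimal for this class, for every alphabet and every number of states $d\ge2$.

The role of geometric mixtures is well understood for independent observations. Besides \cite{ZZM}, it appears in the work of Kester and Kallenberg \cite{KK} on estimators and of Unnikrishnan et al.\ \cite{U} on mismatched tests. For hidden Markov models, error exponents in order estimation were studied by Gassiat and Boucheron \cite{GB}. In channel coding, universal decoders exist for finite-state channels \cite{LZ,FL}, while the generalized likelihood decoder can fail for specially chosen finite families \cite{LZ}. Proposition \ref{prop-dec} shows that it fails for additive finite-state noise, at every Gilbert--Elliott channel with memory.

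Our proof has two parts. The first is a version of the geometric mixture principle: a GLRT of order $M$ can be optimal if and only if a certain tilted source belongs to $\cP_M$. Some care is needed, since $\cP_M$ contains nonergodic and arbitrarily slowly mixing sources. The second part, which is the main new step, decides when the tilted source has finitely many states. Exponential forgetting of the filter reduces this to the question whether a fractional power of a bilinear kernel has finite rank. We answer that question by examining the zeros of solutions of a linear differential equation in the complex domain.

Section \ref{sec-gibbs} recalls the facts on Gibbs measures that we use. The theorems are proved in Section \ref{sec-proof}, with the analytic lemma deferred to Appendix \ref{sec-app}. Section \ref{sec-ex} treats the Gilbert--Elliott model, and Section \ref{sec-dis} considers growing orders and the limits of the results.

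\subsection*{Notations and conventions}
The spaces of right-infinite and left-infinite sequences of letters are denoted by $\Sigma$ and $\Sigma^-$, with typical elements $b$ and $a$. Concatenation is written as juxtaposition, and $[v]\subset\Sigma$ is the cylinder of a word $v$. The letters $C,C_1,\dots$ stand for positive constants independent of the word and its length, and $\asymp$ means equality up to such factors. A kernel $F(a,b)$ has {\em rank} at most $M$ if the functions $F(a,\cdot)$ span a space of dimension at most $M$ or, equivalently, if all its minors of size $M+1$ vanish.

\section{The Gibbs formalism}\label{sec-gibbs}

A function $\ph$ on $\Sigma$ is {\em H\"older} if, for some $\rho<1$, it varies by at most $C\rho^n$ on each cylinder of length $n$. We write $\ph^{[n]}(b):=\sum_{j=1}^{n}\ph(b_jb_{j+1}\dots)$.

\begin{thm}[{\cite[Ch.~1]{B}, \cite[Ch.~2--4]{PP}}]\label{thm-gibbs}
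For a real H\"older function $\ph$ there are a number $\mathsf p(\ph)$, a probability measure $\mathsf m$ of full support and a continuous function $g>0$ with the following properties.
\begin{enumerate}
\item The Gibbs measure $Q:=g\,\mathsf m$ is a stationary mixing probability measure, and for $w\in\A^n$ and any word $v$
\begin{equation}\label{conformal}
Q(wv)=e^{-n\mathsf p(\ph)}\int_{[v]}g(wb)\,e^{\ph^{[n]}(wb)}\,\mathsf m(db).
\end{equation}
\item $Q$ is the only stationary probability measure for which
\begin{equation}\label{gibbs}
Q(w)\asymp e^{\ph^{[n]}(wb)-n\mathsf p(\ph)},\qquad w\in\A^n,\ b\in\Sigma .
\end{equation}
If $\ph$ depends on the first $k+1$ letters only, then $Q$ is a Markov chain of order $k$.
\item If $\ph_0,\ph_1$ are H\"older and $\ph_\alpha=(1-\alpha)\ph_0+\alpha\ph_1$, then the Gibbs measure $Q_\alpha$ of $\ph_\alpha$ is weakly continuous in $\alpha$. The function $\alpha\mapsto\mathsf p(\ph_\alpha)$ is real analytic, with derivative $\int(\ph_1-\ph_0)\,dQ_\alpha$. Its second derivative is strictly positive unless $Q_0=Q_1$.
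\end{enumerate}
\end{thm}

For two Gibbs measures $Q$ and $Q'$, \eqref{gibbs} and the ergodic theorem give
$$
\frac1n\log\frac{Q'(X^n)}{Q(X^n)}\to D(Q'\|Q)\qquad Q'\text{-a.s.}
$$
Hence $Q'(B_n)\le o(1)+e^{n(D(Q'\|Q)+\delta)}Q(B_n)$ for any sets $B_n\subseteq\A^n$ and any $\delta>0$. In particular, along any subsequence,
\begin{equation}\label{change}
\liminf_n Q'(B_n)>0\quad\Longrightarrow\quad Q(B_n)\ge e^{-nD(Q'\|Q)-o(n)} .
\end{equation}

\section{The proofs}\label{sec-proof}

\subsection{Preliminary results}\label{sec-prelim}
Let $P$ be a regular source. Choose $\eps\in(0,1/d)$ so that all nonzero rows of all the $A_c$, normalized to have sum one, lie in the set $\Delta_\eps$ of probability vectors with entries at least $\eps$. The filter started from a positive probability vector $\mu$ is
$$
\pi_w(\mu):=\frac{\mu A_w}{\mu A_w\one}.
$$
Both $\pi_c(\mu)$ and $\nu=\sum_c\nu A_c$ are convex combinations of normalized rows, so they lie in $\Delta_\eps$. Since $\eps\nu\le\mu\le\eps^{-1}\nu$ for $\mu\in\Delta_\eps$,
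\begin{equation}\label{qb}
\eps\le\frac{P(vw)}{P(v)P(w)}\le\eps^{-1}.
\end{equation}
The next lemma collects standard consequences of the forgetting property of the filter, cf.\ \cite{BP,AZ,CU}.

\begin{lem}\label{lem-filter}
The limits
$$
x(a):=\lim_{n\to\infty}\pi_{a_{-n}\dots a_{-1}}(\nu),\qquad
y(b):=\lim_{n\to\infty}\frac{A_{b_1\dots b_n}\one}{P(b_1\dots b_n)}
$$
exist for all $a\in\Sigma^-$ and $b\in\Sigma$. The map $x$ is continuous, $y$ and $\ph(cb):=\log\nu A_cy(b)$ are H\"older, and $\eps\le\mu y(b)\le\eps^{-1}$ for $\mu\in\Delta_\eps$. Moreover,
\begin{gather}
x(a)A_c=\big(x(a)A_c\one\big)\,x(ac),\qquad A_cy(b)=e^{\ph(cb)}y(cb),\label{shift}\\
e^{\ph^{[n]}(wb)}=P(w)\,\pi_w(\nu)y(b),\qquad w\in\A^n.\label{birk}
\end{gather}
In particular, $P$ is the Gibbs measure of $\ph$ and $\mathsf p(\ph)=0$.
\end{lem}

\begin{proof}
The map $\mu\mapsto\mu A_c$ deletes some coordinates and then multiplies by a strictly positive matrix. The first operation does not increase Hilbert's projective metric, and the second is a strict contraction \cite{Bi}. Thus, for some $\rho<1$,
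\begin{equation}\label{forget}
\|\pi_w(\mu)-\pi_w(\mu')\|\le C\rho^{n},\qquad w\in\A^n,\quad\mu,\mu'\in\Delta_\eps .
\end{equation}
This gives uniform convergence in the definition of $x$. Further,
$$
\log\frac{\mu A_{b_1\dots b_n}\one}{P(b_1\dots b_n)}
=\sum_{j=1}^n\log\frac{\pi_{b_1\dots b_{j-1}}(\mu)A_{b_j}\one}{\pi_{b_1\dots b_{j-1}}(\nu)A_{b_j}\one}.
$$
The $j$-th term depends on $b_1,\dots,b_j$ only and is $O(\rho^j)$ by \eqref{forget}. So the sum converges to a H\"older function of $b$ for each $\mu\in\Delta_\eps$. As $\Delta_\eps$ spans $\Real^d$, the limit $y$ exists and is H\"older. It is nonnegative and $\nu y=1$, which gives the bounds on $\mu y$ and the H\"older property of $\ph$. The relations \eqref{shift} follow from the definitions. Iterating the second one and multiplying by $\nu$ gives \eqref{birk}. The last assertion follows from \eqref{birk} and \eqref{gibbs}.
\end{proof}

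We shall also use two elementary constructions.

\smallskip
\noindent{\em Normalization.} Let $B_c$ be nonnegative square matrices whose sum is primitive, with Perron eigenvalue $\kappa$ and right Perron vector $\eta$. The matrices $\kappa^{-1}\diag(\eta)^{-1}B_c\,\diag(\eta)$ have a stochastic sum with a positive stationary distribution. They define a stationary source $P'$ with
\begin{equation}\label{normal}
P'(w)\asymp\kappa^{-n}\,\one^\top B_w\one,\qquad w\in\A^n .
\end{equation}

\noindent{\em Splitting of states.} Let $d'\ge d$, and let $U$ be a $d'\times d$ matrix whose rows are coordinate vectors, each occurring at least once. Let the $j$-th row of the $d\times d'$ matrix $V$ be the uniform distribution on $\{i:U(i,j)=1\}$. Then $VU=I$, so $\nu V$ and $UA_cV$ represent the same source with $d'$ states. Regularity and strict positivity are preserved.

\smallskip
From now on $P_0\ne P_1$ are regular sources with $d$ states, and the objects attached to $P_i$ are denoted by $A^i_c$, $\nu^i$, $\pi^i$, $x^i$, $y^i$ and $\ph_i$. The {\em tilted source} $Q_\alpha$ is the Gibbs measure of $\ph_\alpha=(1-\alpha)\ph_0+\alpha\ph_1$. By \eqref{gibbs} and \eqref{birk}, $\mathsf p(\ph_\alpha)$ is the limit $\psi(\alpha)$ in \eqref{psi}, and
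\begin{equation}\label{tilt}
Q_\alpha(w)\asymp P_0(w)L(w)^\alpha e^{-n\psi(\alpha)},\qquad w\in\A^n .
\end{equation}
By Theorem \ref{thm-gibbs},
$$
D(Q_\alpha\|P_0)=\lambda(\alpha),\qquad D(Q_\alpha\|P_1)=e(\alpha):=(\alpha-1)\psi'(\alpha)-\psi(\alpha).
$$
Since $\lambda'=\alpha\psi''$ and $e'=(\alpha-1)\psi''$, on $[0,1]$ the function $\lambda(\cdot)$ strictly increases from $0$ to $D$, and $e(\cdot)$ strictly decreases to $0$.

The following form of Hoeffding's bound is well known.

\begin{lem}\label{lem-opt}
For $\alpha\in(0,1)$ we have $e^*(\lambda(\alpha))=e(\alpha)$. Moreover, for any $C_1>0$ there is $C_2$ such that, for all $\delta\ge0$,
\begin{equation}\label{miss}
P_1\Big(Q_\alpha(X^n)\le C_1e^{n(\lambda(\alpha)+\delta)}P_0(X^n)\Big)\le C_2\,e^{-ne(\alpha)+n\delta(1-\alpha)/\alpha}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{tilt}, $L\le Ce^{n(\psi'(\alpha)+\delta/\alpha)}$ on the event in \eqref{miss}. The bound follows, because $P_1\asymp L^{1-\alpha}e^{n\psi(\alpha)}Q_\alpha$. The test $\{Q_\alpha>e^{n\lambda(\alpha)}P_0\}$ has level $\lambda(\alpha)$, so $e^*(\lambda(\alpha))\ge e(\alpha)$.

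Conversely, let $\Omega$ have level $\lambda(\alpha)$, and let $0<\beta<\alpha$. Then $Q_\beta(\Omega_n)\to0$ by \eqref{change}, since $\lambda(\beta)<\lambda(\alpha)$. By \eqref{change} again, $P_1(\Omega_n^c)\ge e^{-ne(\beta)-o(n)}$. It remains to let $\beta\uparrow\alpha$.
\end{proof}

Next we describe the law of $T_n^M$ under $P_0$. Polynomial bounds of the type \eqref{level-up} are classical in universal coding, see e.g.\ \cite{LN}.

\begin{lem}\label{lem-level}
For all $M$, $n$ and $t$,
\begin{equation}\label{level-up}
P_0(T^M_n\ge t)\le Me^{M|\A|}(n+1)^{M^2|\A|}e^{-nt}.
\end{equation}
If $M\ge d$, $t'\in(0,D)$ and $t<t'$, then for all large $n$
\begin{equation}\label{level-low}
P_0(T_n^M>t)\ge e^{-nt'}.
\end{equation}
\end{lem}

\begin{proof}
Given a source $P\in\cP_M$, round all entries of its matrices up to multiples of $1/n$, and renormalize the $M|\A|$ entries leaving each state. The new matrices satisfy $A_c\le(1+M|\A|/n)A'_c$, so $P(w)\le e^{M|\A|}\one^\top A'_w\one$ for $w\in\A^n$. There are at most $(n+1)^{M^2|\A|}$ possible arrays $A'$, and $\sum_w\one^\top A'_w\one=M$ for each of them. This gives \eqref{level-up}, since $P_0(T_n^M\ge t)\le e^{-nt}\sum_w\hat P_M(w)$.

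For $u\in[0,1]$, let $P^u\in\cP_M$ be the stationary source with matrices $(1-u)A^0_c+uA^1_c$. These sources are regular with a common $\eps$. The functions $D_n(u):=\sum_{w\in\A^n}P^u(w)\log(P^u(w)/P_0(w))$ are continuous, and \eqref{qb} gives
$$
|D_{n+m}-D_n-D_m|\le2\log(1/\eps).
$$
Hence $D_n(u)/n$ converges uniformly, and $u\mapsto D(P^u\|P_0)$ is continuous. It equals $0$ and $D$ at the endpoints, so we can choose $u$ with $t<D(P^u\|P_0)<t'$. As $\hat P_M\ge P^u$, we have $P^u(T_n^M>t)\to1$, and \eqref{change} gives \eqref{level-low}.
\end{proof}

\begin{lem}\label{lem-gap}
Let $\alpha\in(0,1)$ and $Q_\alpha\notin\cP_M$. Then there are $\beta\in(\alpha,1)$ and $t<\lambda(\alpha)$ such that
\begin{equation}\label{gap}
P_1(T_n^M<t)\ge e^{-ne(\beta)-o(n)} .
\end{equation}
\end{lem}

\begin{proof}
For a probability vector $q$ on $\A^m$, let $H(q)$ be its entropy and put
$$
J_m(q):=\min_{P\in\cP_M}\sum_{w\in\A^m}q(w)\log\frac{q(w)}{P(w)}.
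$$
The parameter set of $\cP_M$ is compact and relative entropy is jointly lower semicontinuous. So the minimum is attained and $J_m$ is lower semicontinuous. Write $Q^m$ for the law of $X^m$ under $Q$.

We claim that $\sup_mJ_m(Q^m_\alpha)=\infty$. Suppose that the supremum is $C<\infty$. The sets of parameters for which the relative entropy of $Q_\alpha^m$ with respect to $P^m$ is at most $C$ are nonempty, compact and decreasing in $m$. Let $P$ correspond to a point of their intersection. Then the $P$-martingale $Q_\alpha(X^m)/P(X^m)$ is bounded in $L\log L$, and $Q_\alpha\ll P$.

Under $P$, the chain $S$ almost surely enters a closed irreducible class. By the ergodic theorem for finite chains, the frequencies of all words in $X$ then converge to their probabilities under the source started from the stationary distribution of that class. This source belongs to $\cP_M$. By absolute continuity, $Q_\alpha$-a.s.\ the limiting frequencies are those of one of these finitely many sources. As $Q_\alpha$ is ergodic, it coincides with one of them. This contradiction proves the claim.

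Fix $m$ with $J_m(Q_\alpha^m)>\log M+1$. By semicontinuity there is $\beta\in(\alpha,1)$ with
$$
J_m(Q_\beta^m)>\log M+1\qquad\text{and}\qquad\lambda(\beta)-1/m<\lambda(\alpha).
$$
Cut $X^n$ into $k=\lfloor n/m\rfloor$ blocks $v_1,\dots,v_k$ of length $m$ and a remainder, and let $\hat q$ be the empirical distribution of the blocks. For $P\in\cP_M$, let $\bar P\in\cP_M$ have the same matrices and the uniform initial distribution. Then
$$
P(X^n)\le\prod_{j=1}^k\|A_{v_j}\one\|_\infty\le\prod_{j=1}^kM\bar P(v_j),
$$
and therefore
$$
\frac1k\log\hat P_M(X^n)\le\log M-H(\hat q)-J_m(\hat q).
$$
Since $Q_\beta$ is mixing, $\hat q\to Q^m_\beta$ almost surely under $Q_\beta$. The entropy rate $h$ of $Q_\beta$ is at most $H(Q_\beta^m)/m$, so
$$
\limsup_n\frac1n\log\hat P_M(X^n)\le-h-\frac1m\qquad Q_\beta\text{-a.s.}
$$
On the other hand, $\frac1n\log P_0(X^n)\to-h-\lambda(\beta)$ almost surely under $Q_\beta$. Thus $Q_\beta(T_n^M<t)\to1$ for any $t\in(\lambda(\beta)-1/m,\lambda(\alpha))$, and \eqref{gap} follows from \eqref{change}.
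\end{proof}

\begin{prop}\label{prop-crit}
Let $\alpha\in(0,1)$ and $M\ge d$. If $Q_\alpha\in\cP_M$, then the standard GLRT of order $M$ and level $\lambda(\alpha)$ is optimal at $P_1$. If $Q_\alpha\notin\cP_M$, then no GLRT of this order and level is optimal at $P_1$.
\end{prop}

\begin{proof}
If $Q_\alpha\in\cP_M$, the standard GLRT accepts $P_0$ only when $Q_\alpha\le e^{n\lambda(\alpha)}P_0$. It is optimal by \eqref{level-up} and Lemma \ref{lem-opt}.

Otherwise, take $\beta$ and $t$ from Lemma \ref{lem-gap}, and let $\Omega$ be a GLRT of level $\lambda(\alpha)$. If $t_n<t$ infinitely often, then $\Omega_n\supseteq\{T_n^M>t\}$ infinitely often. This contradicts \eqref{level-low} with any positive $t'\in(t,\lambda(\alpha))$. So $\Omega_n^c\supseteq\{T_n^M<t\}$ for all large $n$, and the exponent of $\Omega$ is at most $e(\beta)<e(\alpha)$.
\end{proof}

To decide whether $Q_\alpha$ has finitely many states, introduce the positive continuous kernels on $\Sigma^-\times\Sigma$
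$$
K_i(a,b):=x^i(a)y^i(b),\qquad\Gamma:=K_1/K_0,\qquad F_\alpha:=K_0^{1-\alpha}K_1^\alpha .
$$
The next lemma rests on the classical fact that finite-state sources have finite rank \cite{G}. It does not require $P_0\ne P_1$.

\begin{lem}\label{lem-rank}
If $Q_\alpha\in\cP_M$, then $F_\alpha$ has rank at most $M$.
\end{lem}

\begin{proof}
If $Q_\alpha(wv)=\nu A_wA_v\one$ with $M\times M$ matrices, then the measures $[v]\mapsto Q_\alpha(wv)$, indexed by the words $w$, span a space of dimension at most $M$. By \eqref{conformal} and \eqref{birk}, their densities with respect to $\mathsf m$ are positive multiples of
$$
b\mapsto\frac{g(wb)}{g(wb^*)}\big(\pi^0_w(\nu^0)y^0(b)\big)^{1-\alpha}\big(\pi^1_w(\nu^1)y^1(b)\big)^\alpha ,
$$
where $b^*\in\Sigma$ is fixed. These functions are continuous and $\mathsf m$ has full support, so they form a kernel in $(w,b)$ of rank at most $M$. Take $w=a_{-n}\dots a_{-1}$ and let $n\to\infty$. The first factor tends to one, by uniform continuity and positivity of $g$. Hence the kernel converges to $F_\alpha(a,b)$, and all minors of $F_\alpha$ of size $M+1$ vanish.
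\end{proof}

\subsection{The proof of Theorem \ref{thm}}
In view of Proposition \ref{prop-crit}, parts \eqref{t-1} and \eqref{t-2} follow from the next two lemmas, respectively.

\begin{lem}\label{lem-fr}
If $L$ has range $k$, then $Q_\alpha\in\cP_{d|\A|^k}$ for all $\alpha\in(0,1)$.
\end{lem}

\begin{proof}
With $f$ as in \eqref{range}, define matrices indexed by $\{1,\dots,d\}\times\A^k$ by
$$
B_c\big((i,u),(j,u')\big):=A^0_c(i,j)\,e^{\alpha f(uc)}
$$
if $u'$ consists of the last $k$ letters of $uc$, and by zero otherwise. By regularity of $P_0$, the $(k+1)$-th power of $\sum_cB_c$ is strictly positive. Also $\one^\top B_w\one\asymp P_0(w)L(w)^\alpha$. By \eqref{normal} and \eqref{tilt}, there is a stationary $P'\in\cP_{d|\A|^k}$ with $P'(w)\asymp(e^{\psi(\alpha)}/\kappa)^nQ_\alpha(w)$. Summing over $w\in\A^n$ shows that $\kappa=e^{\psi(\alpha)}$. Then $P'=Q_\alpha$ by the uniqueness in Theorem \ref{thm-gibbs}.
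\end{proof}

\begin{lem}\label{lem-rigid}
If $Q_\alpha\in\cP_M$ for some $M$ and some $\alpha\in(0,1)\setminus\cF_d$, then $L$ has finite range.
\end{lem}

\begin{proof}
Consider the cross-ratio
$$
[a,a';b,b']:=\frac{\Gamma(a,b)\Gamma(a',b')}{\Gamma(a,b')\Gamma(a',b)},
$$
an analogue of the temporal distance function of hyperbolic dynamics (cf.\ \cite{D}). By Lemma \ref{lem-rank}, we may apply Lemma \ref{lem-an} to the images of the continuous maps $a\mapsto(x^0(a),x^1(a))$ and $b\mapsto(y^0(b),y^1(b))$. It shows that, near each point of $\Sigma^-\times\Sigma$, the kernel $\Gamma$ is a product of a function of $a$ and a function of $b$. By compactness there is $m$ such that $[a,a';b,b']=1$ whenever $a,a'$ share their last $m$ letters and $b,b'$ share their first $m$ letters.

By \eqref{shift},
\begin{equation}\label{move}
e^{\ph_i(cb)}K_i(a,cb)=x^i(a)A^i_cy^i(b)=\big(x^i(a)A^i_c\one\big)K_i(ac,b).
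\end{equation}
Factors depending on only one of $a$ and $b$ cancel in the cross-ratio, so $[a,a';cb,cb']=[ac,a'c;b,b']$. Moving $m$ letters in this way, we obtain $[a,a';b,b']=1$ for all $a,a'$, provided that $b,b'$ share their first $k:=2m$ letters. Thus, for a fixed $a^*\in\Sigma^-$, the quotient $\Gamma(a,b)/\Gamma(a^*,b)$ depends on $b$ only through $b_1\dots b_k$.

Put $\chi(b):=\log\Gamma(a^*,b)$. Then \eqref{move} with $a=a^*$ gives
$$
(\ph_1-\ph_0)(cb)=\log\frac{x^1(a^*)A^1_c\one}{x^0(a^*)A^0_c\one}
+\log\frac{\Gamma(a^*c,b)}{\Gamma(a^*,b)}+\chi(b)-\chi(cb).
$$
The first two terms form a function $f(cb_1\dots b_k)$. The last two telescope in $(\ph_1-\ph_0)^{[n]}$, and $\chi$ is bounded. Now \eqref{range} follows from \eqref{birk}.
\end{proof}

\subsection{The proof of Theorem \ref{thm-gen}}
Fix distinct letters $c,c'$, and put $a^{(i)}:=\dots c'c'\,c^i\in\Sigma^-$ and $b^{(j)}:=c^j\,c'c'\ldots\in\Sigma$. Let $P_1$ have parameter $\theta\in\varTheta_d$, and let $\ell$ and $r$ be the left and right Perron vectors of $A^1_{c'}$, normalized to have sum one. They are real analytic in $\theta$. By \eqref{shift}, $x^1(a^{(i)})$ is proportional to $\ell(A^1_c)^i$, and $y^1(b^{(j)})$ is proportional to $(A_c^1)^jr$. Hence the minor $\det[F_\alpha(a^{(i)},b^{(Nj)})]_{i,j=0}^{N-1}$ is a positive multiple of
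$$
\Delta_{\alpha,N}(\theta):=\det\Big[\gamma_{ij}\big(\ell(A^1_c)^{i+Nj}r\big)^\alpha\Big]_{i,j=0}^{N-1},
\qquad\gamma_{ij}:=K_0(a^{(i)},b^{(Nj)})^{1-\alpha}.
$$
The positive numbers $\gamma_{ij}$ do not depend on $\theta$, so $\Delta_{\alpha,N}$ is real analytic on $\varTheta_d$.

We show that $\Delta_{\alpha,N}\not\equiv0$ for each $\alpha\in(0,1)$ and $N\ge1$. For $p\in(0,1)$, consider the two-state source with
$$
A_c=\frac18\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
A_{\tilde c}=\frac1{8(|\A|-1)}\begin{pmatrix}5\\6\end{pmatrix}\begin{pmatrix}p&1-p\end{pmatrix},\quad\tilde c\ne c .
$$
Splitting its states gives a point of $\varTheta_d$, and changes the numbers $\ell A_c^nr$ only by a common factor. Here $\ell=(p,1-p)$ and $r\propto(5,6)^\top$. Therefore $\ell A_c^nr$ equals $1+p(z_n-1)$, up to a positive factor independent of $p$, where
$$
z_0=\frac56,\qquad z_{n+1}=\frac{2z_n+1}{z_n+1}.
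$$
The sequence $z_n$ is strictly increasing, and $z_0<1<z_1$. The exponents $i+Nj$ are distinct. So the $N^2$ entries of the determinant, as functions of complex $p$, have distinct branch points $1/(1-z_{i+Nj})$.

Suppose that the determinant vanishes for all $p\in(0,1)$. Continue it along a loop around the branch point of the last diagonal entry only. This multiplies that entry by $e^{2\pi\mathrm i\alpha}\ne1$ and leaves the others unchanged. Subtracting the two identities, we find that the complementary minor vanishes identically. Repeating the argument, we arrive at a single entry that vanishes identically, which is impossible.

The zero set of $\Delta_{\alpha,N}$ is therefore closed, nowhere dense and Lebesgue null. Let $\theta$ lie outside the union of these sets over all $N$ and all rational $\alpha\in(0,1)$. By Lemma \ref{lem-rank}, $Q_\alpha\notin\bigcup_M\cP_M$ for all such $\alpha$. In particular $P_1\ne P_0$ and, by Lemma \ref{lem-fr}, $L$ does not have finite range. Lemma \ref{lem-rigid} then gives $Q_\alpha\notin\bigcup_M\cP_M$ for irrational $\alpha$ as well. Proposition \ref{prop-crit} completes the proof. \qed

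\section{An example}\label{sec-ex}

Let $\A=\{0,1\}$. The Gilbert--Elliott source $P_1$ is a stationary two-state chain which emits the letter $1$ with probability $p_i$ when it is in state $i$. We assume that its transition matrix $\Lambda$ is strictly positive, that $\det\Lambda\ne0$ and that $0\le p_1<p_2<1$. (If $\det\Lambda=0$ or $p_1=p_2$, the source is memoryless.) Thus
$$
A_c=\diag(h_c)\Lambda,\qquad h_1=(p_1,p_2)^\top,\quad h_0=\one-h_1,
$$
and $P_1$ is regular. Let $P_0$ be the law of fair coin tosses.

\subsection{Testing}\label{sec-test}
The columns $A_c\one=h_c$, $c=0,1$, are linearly independent, and so are the rows $\nu A_c=h_c^\top\diag(\nu)\Lambda$. Since $A_0$ is invertible, the $2\times2$ matrix
$$
\big[P_1(c\,0^k\,c')\big]_{c,c'}=\big[\nu A_c\,A_0^k\,A_{c'}\one\big]_{c,c'}
$$
is invertible for every $k$. For a Markov chain of order $k$ it would have rank one. By Remark \ref{rem-markov}, $L$ does not have finite range. As $\cF_2$ is empty, Lemma \ref{lem-rigid} gives
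\begin{equation}\label{GE}
Q_\alpha\notin\cP_M\qquad\text{for all $\alpha\in(0,1)$ and all $M$.}
\end{equation}
So the GLRT of every order $M\ge2$ is suboptimal at every level in $(0,D)$. The same argument applies to any memoryless $P_0$ of full support.

\subsection{Decoding}
The Gilbert--Elliott channel adds to its input, modulo $2$, an independent noise word $Z$ with law $P_1$. Its capacity is $D=D(P_1\|P_0)$. Fix a rate $R\in(0,D)$, put $N=\lceil e^{nR}\rceil$, and draw $N+1$ codewords independently and uniformly from $\A^n$. Given the output $v$, the maximum likelihood decoder selects a codeword $u$ maximizing $P_1(v-u)$. The generalized likelihood decoder of order $M$ maximizes $\hat P_M(v-u)$ instead. The {\em random coding exponent} of a decoder is the lower limit of $-\frac1n\log$ of its error probability, averaged over the codebook.

\begin{prop}\label{prop-dec}
For every $R\in(0,D)$ and $M\ge2$, the random coding exponent of the generalized likelihood decoder of order $M$ is strictly smaller than that of the maximum likelihood decoder.
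\end{prop}

\begin{proof}
For the $N$ wrong codewords, the words $v-u$ are independent, have law $P_0$ and are independent of $Z$. Let $\alpha:=\max\{1/2,\lambda^{-1}(R)\}$ and $\tau:=(1-\alpha)/\alpha\in(0,1]$. Then $\lambda(\alpha)\ge R$ and $(1-\tau)(\lambda(\alpha)-R)=0$. By the definitions of $\lambda(\alpha)$ and $e(\alpha)$, the last identity is equivalent to
$$
-\tau R-\psi(\alpha)/\alpha=e(\alpha)+\lambda(\alpha)-R .
$$
For the maximum likelihood decoder we use Gallager's bound \cite{Ga}. By the union bound and Markov's inequality, its error probability is at most
$$
\E_1\big(N L(Z)^{-\alpha}\,\E_0L^\alpha\big)^\tau=N^\tau(\E_0L^\alpha)^{1/\alpha}\le Ce^{n(\tau R+\psi(\alpha)/\alpha)},
$$
where $\E_i$ is the expectation under $P_i$. Its exponent is thus at least $e(\alpha)+\lambda(\alpha)-R$.

By \eqref{GE}, Lemma \ref{lem-gap} provides $\beta>\alpha$ and $t<\lambda(\alpha)$. The generalized likelihood decoder errs if $T_n^M(Z)<t$ and $T_n^M(v-u)>t$ for some wrong codeword $u$. These two events are independent. By \eqref{level-low} with $t'=\lambda(\alpha)$, for large $n$ the second has probability at least
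$$
1-\big(1-e^{-n\lambda(\alpha)}\big)^N\ge\tfrac12e^{-n(\lambda(\alpha)-R)}.
$$
By \eqref{gap}, the exponent of this decoder is at most $e(\beta)+\lambda(\alpha)-R$, and $e(\beta)<e(\alpha)$.
\end{proof}

\subsection{Exceptional levels}\label{sec-sharp}
The same source shows that $\cF_d$ cannot be replaced by a smaller set in Theorem \ref{thm}. Let $P$ be a Gilbert--Elliott source with $p_1>0$, so that its matrices $A_c$ are strictly positive. For $j\ge1$, let $B_c$ be the $j$-th symmetric power of $A_c$, written in the monomial basis. It is a strictly positive matrix of size $j+1$. Symmetric powers respect products, so $\one^\top B_w\one\asymp P(w)^j$. By \eqref{normal}, there is a regular source $P^{(j)}$ with $j+1$ states such that $P^{(j)}(w)\asymp\kappa_j^{-n}P(w)^j$.

Given $p/q\in\cF_d$, let $P_0$ be uniform and $P_1:=P^{(q)}$. After splitting states, both are regular sources with $d$ states. Their likelihood ratio does not have finite range, since by Section \ref{sec-test} $P/P_0$ does not. Yet \eqref{tilt} and the uniqueness in Theorem \ref{thm-gibbs} give $Q_{p/q}=P^{(p)}\in\cP_d$. By Proposition \ref{prop-crit}, the standard GLRT of order $d$ is optimal at the level $\lambda(p/q)$.

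\section{A discussion}\label{sec-dis}

The loss of the GLRT is caused by keeping its order fixed, and not by ignorance of the alternative.

\begin{prop}
Let $P_0\ne P_1$ be regular and $\lambda\in(0,D)$. There are $C,\gamma>0$ such that, for every $M$, the exponent of the standard GLRT of order $M$ is at least $e^*(\lambda)-CM^{-\gamma}$. If $M_n\to\infty$ and $M_n^2\log n=o(n)$, then the test $\{T_n^{M_n}>\lambda\}$ has level $\lambda$ and is optimal at $P_1$.
\end{prop}

\begin{proof}
Let $\lambda=\lambda(\alpha)$, and let $k$ be the largest integer with $|\A|^k\le M$. There is a function $\tilde\ph$ of the first $k+1$ letters with $\|\tilde\ph-\ph_\alpha\|_\infty\le C\rho^k$, where $\rho<1$. Then also $|\mathsf p(\tilde\ph)-\psi(\alpha)|\le C\rho^k$. The Gibbs measure of $\tilde\ph$ is a Markov chain of order $k$, so it lies in $\cP_M$. By \eqref{gibbs}, $Q_\alpha\le C_ke^{2C\rho^kn}\hat P_M$ on $\A^n$. The first assertion follows from \eqref{miss} with $\delta=2C\rho^k$. The second follows from the first, from the monotonicity of $T_n^M$ in $M$ and from \eqref{level-up}.
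\end{proof}

Thus, for almost every alternative, the order of the fitted model has to grow without bound, even when the true number of states is known to be two. Our argument shows that the loss at each fixed order is positive, but it does not determine its size, and we do not know its true rate of decay in $M$.

Regularity is assumed only for the two hypotheses, and not for the sources over which the likelihood is maximized. It enters through the uniform forgetting \eqref{forget} and the lower bound on the filter. We do not classify pairs of ergodic sources with arbitrary patterns of zeros. For such pairs the kernels $K_i$ need not be continuous, and the finite range condition would have to be replaced.

\appendix
\section{Fractional powers of bilinear kernels}\label{sec-app}

We use three standard facts.
\begin{enumerate}
\renewcommand{\theenumi}{f-\arabic{enumi}}
\item\label{f-1} The common zero set of any family of holomorphic functions on a domain of $\mathbb C^N$ is an analytic set \cite{Ch}.
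\item\label{f-2} A holomorphic function on a compact analytic subset of a complex manifold is locally constant \cite{Ch}.
\item\label{f-3} If $z$ lies in the closure of a semianalytic set, then there is a real analytic curve $\zeta$, defined near $0\in\Real$, such that $\zeta(0)=z$ and $\zeta(s)$ lies in the set for all small $s>0$ (the curve selection lemma \cite{L}).
\end{enumerate}
For $x=(x^0,x^1)$ and $y=(y^0,y^1)$ in $\mathbb C^d\times\mathbb C^d$, put $K_i(x,y):=\sum_{j=1}^dx^i_jy^i_j$ and $\Gamma:=K_1/K_0$.

\begin{lem}\label{lem-an}
Let $\alpha\in(0,1)\setminus\cF_d$, and let $\mathcal X,\mathcal Y\subset\Real^{2d}$ be such that $K_0,K_1>0$ on $\mathcal X\times\mathcal Y$. Suppose that $F:=K_0^{1-\alpha}K_1^\alpha$ has finite rank on $\mathcal X\times\mathcal Y$. Then every point $(x^\circ,y^\circ)\in\mathcal X\times\mathcal Y$ has a neighborhood in $\mathcal X\times\mathcal Y$ on which
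$$
G(x,y):=\Gamma(x,y)\Gamma(x^\circ,y^\circ)-\Gamma(x,y^\circ)\Gamma(x^\circ,y)=0 .
$$
\end{lem}

\begin{proof}
Suppose, to the contrary, that $(x^\circ,y^\circ)$ is a limit of points of $\mathcal X\times\mathcal Y$ at which $G\ne0$.

\smallskip
{\em Step 1: reduction to curves.} Take open balls $U\ni x^\circ$ and $U'\ni y^\circ$ in $\mathbb C^{2d}$ such that $K_0$ and $K_1$ have positive real parts on $U\times U'$. With principal branches, $F$ and $G$ are holomorphic there. Let $\hat{\mathcal X}$ be the common zero set of all holomorphic functions on $U$ that vanish on $\mathcal X\cap U$. Define $\hat{\mathcal Y}\subseteq U'$ in the same way. By \eqref{f-1}, these sets are analytic.

Let $M$ be the rank of $F$ on $\mathcal X\times\mathcal Y$. A minor of $F$ of size $M+1$ is holomorphic in each of its $2M+2$ arguments. Replacing the arguments one at a time, we see that it vanishes when they lie in $\hat{\mathcal X}$ and $\hat{\mathcal Y}$. So $F$ has rank at most $M$ on $\hat{\mathcal X}\times\hat{\mathcal Y}$.

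Apply \eqref{f-3} to $(\hat{\mathcal X}\times\hat{\mathcal Y})\cap\{G\ne0\}$ at the point $(x^\circ,y^\circ)$. The resulting curve $(x(s),y(s))$ extends holomorphically to a small disc $\mathbb D$ around $0\in\mathbb C$. By the identity theorem, it stays in $\hat{\mathcal X}\times\hat{\mathcal Y}$. Write $K_i(s,t)$, $\Gamma(s,t)$ and $F(s,t)$ for the values at $(x(s),y(t))$. Then $F$ has finite rank on $\mathbb D\times\mathbb D$. We shall prove that
\begin{equation}\label{goal}
\partial_t\log\Gamma(s,t)\quad\text{does not depend on $s$.}
\end{equation}
This implies $G(x(s),y(t))\equiv0$, in contradiction with $G(x(s),y(s))\ne0$ for small $s>0$.

\smallskip
{\em Step 2: a differential equation.} Let $V$, $W_0$ and $W_1$ be the spaces of holomorphic functions of $t\in\mathbb D$ spanned by the functions $F(s,\cdot)$, $K_0(s,\cdot)$ and $K_1(s,\cdot)$, $s\in\mathbb D$, respectively. Then $1\le r:=\dim V\le M$ and $1\le\dim W_i\le d$. The Wronskian of linearly independent holomorphic functions is not identically zero. So there is a disc $\mathbb D'\subseteq\mathbb D$ on which the Wronskians of bases of all three spaces have no zeros. This has two consequences.

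First, a nonzero element of $W_i$ cannot vanish to order $\dim W_i$ or more at a point of $\mathbb D'$. Hence all its zeros in $\mathbb D'$ have order at most $d-1$.

Second, $V$ is the solution space of an equation
\begin{equation}\label{ode}
\mathcal Lu:=u^{(r)}+q_{r-1}u^{(r-1)}+\dots+q_0u=0
\end{equation}
with coefficients holomorphic on $\mathbb D'$. Every solution on a smaller disc is the restriction of an element of $V$, so it extends holomorphically to $\mathbb D'$.

\smallskip
{\em Step 3: a compact family of solutions.} For nonzero $f_0\in W_0$ and $f_1\in W_1$, let $u$ be a local branch of $f_0^{1-\alpha}f_1^\alpha$. Each $u^{(j)}/u$ is a universal polynomial of degree at most $j$ in the quotients $f_i^{(l)}/f_i$. Hence $(f_0f_1)^r\,\mathcal Lu/u$ does not depend on the branch and extends holomorphically to $\mathbb D'$. Its value at any $t\in\mathbb D'$ is a polynomial in $(f_0,f_1)\in W_0\times W_1$, homogeneous of degree $r$ in each $f_i$. Therefore the set
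$$
\mathcal Z:=\big\{([f_0],[f_1]):\ \mathcal Lu\equiv0\big\}\subseteq\mathbb P(W_0)\times\mathbb P(W_1)
$$
is a closed algebraic subset of a product of projective spaces, and in particular it is compact. It contains the curve $s\mapsto([K_0(s,\cdot)],[K_1(s,\cdot)])$.

For a point of $\mathcal Z$, the function $u$ solves \eqref{ode}, so it extends to a nonzero holomorphic function on $\mathbb D'$. This extension satisfies
$$
u'/u=(1-\alpha)f_0'/f_0+\alpha f_1'/f_1 .
$$
Let $m_0$ and $m_1$ be the orders of vanishing of $f_0$ and $f_1$ at a point of $\mathbb D'$. Comparing residues, we see that $m_0+\alpha(m_1-m_0)$ is an integer. But $|m_1-m_0|\le d-1$ and $\alpha\notin\cF_d$, so $m_0=m_1$. Consequently, at every point of $\mathcal Z$ the function
$$
f_1'/f_1-f_0'/f_0
$$
has only removable singularities in $\mathbb D'$.

\smallskip
{\em Step 4: the maximum principle.} Fix $t_0\in\mathbb D'$, and define $\Phi:\mathcal Z\to\mathbb C$ as the value of the last function at $t_0$. Given a point of $\mathcal Z$, choose a small circle around $t_0$ in $\mathbb D'$ on which the corresponding $f_0f_1$ has no zeros. For all nearby points of $\mathcal Z$, Cauchy's formula on this circle gives
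$$
\Phi([f_0],[f_1])=\frac1{2\pi\mathrm i}\oint\Big(\frac{f_1'(t)}{f_1(t)}-\frac{f_0'(t)}{f_0(t)}\Big)\frac{dt}{t-t_0}.
$$
The right hand side is holomorphic on a neighborhood of the given point in $\mathbb P(W_0)\times\mathbb P(W_1)$. Thus $\Phi$ is holomorphic on $\mathcal Z$, and by \eqref{f-2} it is locally constant. In particular, it is constant along the connected curve $s\mapsto([K_0(s,\cdot)],[K_1(s,\cdot)])$, where it equals $\partial_t\log\Gamma(s,t_0)$. This proves \eqref{goal} for $t\in\mathbb D'$, and then for all $t\in\mathbb D$ by the identity theorem.
\end{proof}

\end{document}
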